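# A One-Step Drift Proof of the Capacity Criterion for Asymptotic Mean Stationarity of Unstable Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unstable linear system with Gaussian disturbances is controlled across a noisy channel with feedback. Yüksel (2012) proved that the state can be made asymptotically mean stationary when the capacity exceeds the sum of the logarithms of the unstable eigenvalue magnitudes, and gave a matching converse. His sufficiency proof estimates the tail of the time an adaptive quantizer needs to recapture the state, and then applies a random-time drift criterion. This paper gives a short proof without stopping times. The Lyapunov function is the quantizer range, weighted geometrically by the number of zoom-outs still needed. Apart from the disturbance, it contracts after every correctly decoded block outside one compact set, and an error multiplies it by a bounded factor. The classical one-step drift criterion therefore applies. A single inequality gives positive Harris recurrence, ergodicity and asymptotic mean stationarity, and also recovers the known conditions for finite second moments. The system matrix need not be diagonalizable.

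## I. Problem Formulation

We begin with the scalar system

$$x_{t+1}=ax_t+bu_t+d_t,\qquad t\ge0, \tag{1}$$

where $|a|\ge1$ and $b\ne0$. Vector systems are treated in Section IV. The disturbances $d_t$ are i.i.d. centered Gaussian variables of positive variance. They are independent of $x_0$, which has a finite second moment. Logarithms are to base 2, and $q_{[s,t]}$ stands for $(q_s,\dots,q_t)$.

The sensor reaches the controller through a channel with inputs $q_t$ and outputs $q'_t$, both in finite alphabets. A policy is *admissible* if $q_t$ is a function of $(x_{[0,t]},q'_{[0,t-1]})$ and $u_t$ is a function of $q'_{[0,t]}$.

**Definition I.1.** The channel is a *discrete memoryless channel* (DMC) if, given $q_{[0,t]}$, $q'_{[0,t-1]}$, $x_0$ and all the disturbances, the output $q'_t$ has a fixed law $P(\cdot\mid q_t)$.

**Definition I.2.** The *capacity* $C$ is the supremum of the rates $R$ for which there are codes of length $l$, with feedback allowed and with at least $2^{lR}$ messages, whose maximal error probability tends to zero as $l\to\infty$.

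For a DMC, Shannon's coding theorem identifies $C$ with $\max I(q;q')$, with or without feedback [18, Ch. 7].

The question is which channels admit a policy that makes $\{x_t\}$ recurrent, asymptotically mean stationary (AMS) and ergodic, and when the average of $x_t^2$ can also be kept finite. Section II states the results for a DMC, Section III for channels with memory, and Section IV for vector systems. Section V contains the proofs and Section VI some closing remarks. The appendix, Section VII, defines the stability notions and states the one Markov chain theorem that we use.

### A. Literature Review

Quantizers that expand and contract their range go back to Goodman and Gersho [2], and were used for stabilization by Brockett and Liberzon [3]. Nair and Evans [4] found the minimal data rate for mean-square stability with unbounded disturbances and a noiseless channel.

Over a noisy channel the answer depends on the notion of stability. Sahai and Mitter [5] showed that moment stability under bounded disturbances is governed by anytime capacity. Matveev and Savkin [6] related Shannon capacity to almost sure stabilization of undisturbed systems. Matveev [7] related it to stability in probability under unbounded disturbances.

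Ergodic properties of the closed loop were obtained for noiseless channels in [8], for erasure channels in [9], and for a general DMC in [1]; see also the book [13]. These proofs sample the process at the times when the state lies within the quantizer range. The same random-time method underlies the work on vector systems [10], convergence rates [11] and nonlinear systems [12]. For a general DMC its main difficulty is that decoding errors can interrupt a zoom-out phase any number of times. Reference [1, Sec. V-B] handles this by conditioning on the pattern of errors and combining Gaussian and binomial tail bounds.

Three earlier ideas are close to the one used here. Kostina, Peres, Ranade and Sellke [14] use a Lyapunov sequence that pays in advance for a zoom-out phase; it is defined by looking ahead to the random end of that phase. For deterministic disturbances, Zamani and Yang [15] combine a Lyapunov function for the zoom-in stages with a separate logarithmic bound on the recapture time. Finally, a potential that counts the correct steps needed to undo past errors is familiar from noisy search [16] and interactive coding [17].

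### B. Contributions of the Paper

The capacity criterion and the type of policy are those of [1]. The contribution is the proof of sufficiency. We put the number of outstanding zoom-outs into a Lyapunov function of the *present* state, so that only one block has to be analyzed. We are not aware of an earlier one-step drift argument for this closed loop. It has the following consequences.

- A five-row table replaces the stopping-time analysis and the random-time drift theorem.
- The drift points to a set on which a one-step minorization is immediate. No separate argument for irreducibility or petiteness is needed, and no arithmetic condition on the zoom factors.
- The AMS property needs only that the error probability tend to zero. Error exponents are not used.
- The same table gives the second-moment theorems of [1]. It also covers complex eigenvalues and Jordan blocks.

For completeness we prove the converse too, by a condensed form of the entropy argument in [1]. No result of [1] is used.

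## II. Stochastic Stabilization over a DMC

### A. Asymptotic Mean Stationarity and $n$-ergodicity

Let $h$ denote differential entropy.

**Theorem II.1.** *If an admissible policy for (1) achieves $\liminf_t h(x_t)/t\le0$, or makes $\{x_t\}$ AMS, then $C\ge\log|a|$.*

**Proof:** This is a special case of Theorem IV.1; see Section V-A.

In the next theorem, $n$ is a block length and $\Delta_t$ is the range of the quantizer described below. We write $z_k=(x_{kn},\Delta_{kn})$, and $\mathsf T$ denotes the shift on paths.

**Theorem II.2.** *If $C>\log|a|$, there is an admissible policy with the following properties.*

1. *The sampled process $\{z_k\}$ is an aperiodic, positive Harris recurrent Markov chain, with invariant law $\pi$. In particular, some compact set is visited infinitely often almost surely.*
2. *The process $\{x_t,\Delta_t\}$ is $n$-stationary if $z_0\sim\pi$. For every law of $z_0$ it is $n$-ergodic and AMS, always with the same stationary mean $\bar P$.*
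3. *For every law of $z_0$ and every real $\bar P$-integrable function $f$ of the path, $\frac1t\sum_{s<t}f\circ\mathsf T^s\to\int f\,d\bar P$ almost surely.*

**Proof:** See Section V-D.

This contains the conclusions of Theorems II.2–II.4 of [1].

The policy has parameters $n$, $\rho\ge|a|^n$, a zoom-in factor $\theta\in(0,1)$, a zoom-out factor $\beta>2\rho$, and a smallest range $L>0$. Divide $[-\rho,\rho]$ into $K\ge2\rho/\theta$ equal cells with midpoints $v_1,\dots,v_K$. The indices $1,\dots,K$ are the *granular* symbols. Add an *overflow* symbol $\mathcal Z$, with $v_{\mathcal Z}=0$. With $A=a$, we then have

$$\|A^n\|\le\rho,\qquad \max_c|v_c|\le\rho,\qquad \min_{1\le c\le K}|A^nx-v_c|\le\theta/2\quad\text{whenever }|x|\le1. \tag{2}$$

Start with $\Delta_0=L$, or with any $\Delta_0\ge L$ known at both ends. The range is constant within each block. A block that starts from $z_k=(x,\Delta)$ proceeds as follows.

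1. If $|x|\le\Delta$, the encoder selects the first granular $c$ with $|A^nx/\Delta-v_c|\le\theta/2$. Otherwise it selects $c=\mathcal Z$.
2. It sends $c$ with a fixed code of length $n$. Let $c'$ be the decoded symbol, which the encoder learns through feedback.
3. The controller applies $-\Delta v_{c'}/b$ in the last step of the block, and zero before that. Both ends then update the range.

The next sample $z_{k+1}=(x',\Delta')$ is

$$x'=A^nx-\Delta v_{c'}+w,\qquad
\Delta'=\begin{cases}\beta\Delta,&c'=\mathcal Z,\\ \max(\theta\Delta,L),&c'\ne\mathcal Z.\end{cases} \tag{3}$$

Here $w=\sum_{i<n}a^{n-1-i}d_{kn+i}$ is a nondegenerate Gaussian variable, independent of $c'$ and of the past. Given the past, the law of $c'$ depends only on $c$. Thus $\{z_k\}$ is a Markov chain, whose kernel we call $\mathsf P$.

**Remark II.1.** The proof of Theorem II.2 takes $\beta=\theta^{-m}$ with $m$ an integer. If $\Delta_0=L$, the range then stays in the lattice $\{L\theta^{-i}:i\ge0\}$, and its update in (3) is exactly of the form used in [1, Thm. II.3].

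### B. Finite Second Moment

As in [1], we distinguish three kinds of decoding error:

$$P_{g|g}=\max_{c\ne\mathcal Z}P(c'\notin\{c,\mathcal Z\}\mid c),\qquad
P_{\mathcal Z|g}=\max_{c\ne\mathcal Z}P(c'=\mathcal Z\mid c),\qquad
P_{g|\mathcal Z}=P(c'\ne\mathcal Z\mid c=\mathcal Z).$$

Each is at most the maximal error probability $\bar P_e$.

**Theorem II.3.** *Fix $\alpha\in(0,1)$, $\delta>0$ and an integer $r>\log(|a|/\alpha)/\log(1+\delta/|a|)$. Put $\beta=(|a|+\delta)^n$. Suppose there are codes of length $n$, with $K>(|a|/\alpha)^n$ granular symbols, such that as $n\to\infty$*

$$P_{\mathcal Z|g}\,\beta^{2}\to0,\qquad P_{g|\mathcal Z}\,\beta^{2r}\to0,\qquad P_{g|g}\,\alpha^{2n}\beta^{2r}\to0. \tag{4}$$

*Then some policy has the properties in Theorem II.2, and under it $\frac1t\sum_{s<t}(x_s^2+\Delta_s^2)$ converges almost surely to a finite constant for every initial law. The expectation of this average converges to the same constant from every fixed initial state, and also when $\Delta_0=L$ and $x_0$ has moments of all orders.*

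**Proof:** See Section V-E.

**Remark II.2.** Both second-moment theorems of [1] follow. They involve a number $\kappa>0$ with
$$1/\kappa>1+\log(|a|/\alpha)/\log(1+\delta/|a|).$$
The integer $r=\lceil1/\kappa\rceil-1$ is then allowed in Theorem II.3, and $r<1/\kappa$.

- Theorem II.5 of [1] assumes exponential decay in (4) with $1/\kappa$ in place of $r$. This implies (4).
- Theorem II.6 of [1] assumes $\kappa>1/2$, $P_{\mathcal Z|g}=P_{g|\mathcal Z}=0$ and $\lim\bar P_e\beta^2<1$. Then $r=1$, and (4) holds because $\alpha^{2n}\to0$.

**Remark II.3.** The statement about expectations needs some restriction on $x_0$; in [1], too, it is derived for fixed initial states. With $\Delta_0=L$, the first $k$ controls displace $x_{kn}$ by at most $L\beta^k$. By the symmetry of the noise,
$$E x_{kn}^2\ge\tfrac18|a|^{2kn}E\big[x_0^2;\ |x_0|\ge2L\beta^k\big].$$
If $|a|>1$, this grows exponentially for some square-integrable $x_0$.

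## III. Channels with Memory

**Definition III.1** ([1]). A channel is in *Class A* if:

- (a) $q'_t$ is conditionally independent of $(x_0,d_0,d_1,\dots)$ given $(q_{[0,t]},q'_{[0,t-1]})$;
- (b) $C=\lim_t\frac1t\max\sum_{s<t}I(q_{[0,s]};q'_s\mid q'_{[0,s-1]})$, the maximum being over causal input laws with feedback.

Reference [1] writes (a) with $x_{[0,t]}$; the form above is that of [12]. The two agree. Given the past outputs, $x_{[0,t]}$ and $(x_0,d_{[0,t-1]})$ determine each other, and later disturbances are independent of everything up to time $t$.

A channel *restarts* if it satisfies (a) and returns to its initial condition at the start of each block. Its law within a block is then the same for all blocks and does not depend on earlier ones. Every DMC is in Class A and restarts.

**Theorem III.1.** *Theorem II.1 holds for every channel in Class A. Theorem II.2 holds for every channel that restarts.*

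**Proof:** These are the scalar cases of Theorems IV.1 and IV.2.

The second assertion is the positive result stated in the footnote to [1, Sec. III]. Recurrence without restarts is discussed in Remark V.1.

## IV. Higher Order Sources

Now let $x_t\in\mathbb R^N$ and

$$x_{t+1}=Ax_t+Bu_t+Gd_t. \tag{5}$$

The pairs $(A,B)$ and $(A,G)$ are controllable, and the $d_t$ are i.i.d. centered Gaussian vectors with positive definite covariance. Condition (a) is read with $Gd_s$ in place of $d_s$. List the eigenvalues $\lambda_1,\dots,\lambda_N$ of $A$ with multiplicity, and put

$$H=\sum_{i=1}^N\log\max(1,|\lambda_i|).$$

**Theorem IV.1.** *Let the channel be in Class A, with $C<H$. Then no admissible policy makes $\{x_t\}$ AMS. If all $|\lambda_i|\ge1$, every admissible policy has $\liminf_t h(x_t)/t\ge H-C>0$.*

**Proof:** See Section V-A.

The entropy statement gives [1, Thm. IV.1]. That the AMS property fails without any entropy condition is also known; see [13] and [12, Thm. 1.1].

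**Theorem IV.2.** *Let the channel be a DMC, or any channel that restarts. If $C>H$, some admissible policy for (5) has properties 1–3 of Theorem II.2.*

**Proof:** See Section V-D.

Theorem IV.2 of [1] is the case of a DMC and a diagonalizable $A$.

We work in real Jordan coordinates, in which coordinate $i$ belongs to $\lambda_i$, and $|\cdot|$ is the maximum norm. The policy is built as before, from any $\rho\ge1$ and any points $v_c\in\mathbb R^N$ that satisfy (2).

Only the timing changes. The code has length $n-N+1$, and a fixed letter fills the rest of the block. Hence $c'$ is available for the last $N$ controls of the block. By controllability of $(A,B)$, these can be chosen to add exactly $-\Delta v_{c'}$ to the next sample. So (3) holds with $w=\sum_{i<n}A^{n-1-i}Gd_{kn+i}$. This Gaussian vector is nondegenerate for $n\ge N$, by controllability of $(A,G)$.

## V. Proofs

### A. Proof of Theorem IV.1

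We condition on the disturbances once, instead of at every step; compare [14, Thm. 3].

Let $\Pi$ delete the coordinates with $|\lambda_i|<1$. Then $\Pi A=A_u\Pi$ for a matrix $A_u$ with $|\det A_u|=2^H$. For $t>N$ put

$$\eta=\Pi\sum_{i<N}A^{N-1-i}Gd_i,\qquad Y=\big(x_0,\;Gd_{[N,t-1]},\;q'_{[0,t-1]}\big).$$

The vector $\eta$ is a nondegenerate Gaussian. Since the controls are functions of the channel outputs, there is a function $\phi_t$ such that

$$\Pi x_t=A_u^{t-N}\eta+\phi_t(Y). \tag{6}$$

Also $\eta$ is independent of the first two entries of $Y$. The chain rule, then (a), then (b), give

$$I(\eta;Y)\le I\big(x_0,Gd_{[0,t-1]};\,q'_{[0,t-1]}\big)\le\sum_{s<t}I\big(q_{[0,s]};q'_s\mid q'_{[0,s-1]}\big)\le tC+o(t). \tag{7}$$

If all $|\lambda_i|\ge1$, then $\Pi$ is the identity, and

$$h(x_t)\ge h(x_t\mid Y)=(t-N)H+h(\eta)-I(\eta;Y)\ge t(H-C)-o(t).$$

This proves the entropy statement.

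For the AMS statement, fix $M$ and let $F$ be the event that the right side of (6) has norm at most $M$. Let $Q$ be the product of the laws of $\eta$ and $Y$. Since $\eta$ has a bounded density, $Q(F)=O(2^{-tH})$. Data processing for relative entropy gives
$$I(\eta;Y)\ge P(F)\log(1/Q(F))-1.$$
With (7), this yields $\limsup_tP(|x_t|\le M)\le C/H<1$ for every $M$. A stationary mean would therefore give mass at most $C/H$ to every ball, which is impossible. ∎

### B. One-Step Drift Analysis

Only (2), (3) and the stated properties of $w$ and $c'$ are used in this subsection. Put

$$\sigma=\frac{\beta}{2\rho}>1,\qquad J(s)=\min\{i\in\mathbb Z_+:\ s\le\sigma^i\},$$

and fix an integer $r$ with $\sigma^r\ge4\rho/\theta$. For one transition of (3), write

$$j=J(|x|/\Delta),\qquad j'=J(|x'|/\Delta'),\qquad \xi=J(2|w|/L).$$

Thus $c=\mathcal Z$ exactly when $j\ge1$. A zoom-out multiplies the range by $\beta$ and the state by at most $\rho$, so $j$ counts the zoom-outs still needed, with a margin for the disturbance. The first lemma says that a zoom-out lowers this count by one, an error raises it by at most $r$, and the disturbance adds at most $\xi$.

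**Lemma V.1.**

- *(i) If $c'=c\ne\mathcal Z$, then $j'\le\xi$.*
- *(ii) If $c'=\mathcal Z$, then $j'\le\max(j-1,0)+\xi$.*
- *(iii) If $c'\ne\mathcal Z$, then $j'\le j+r+\xi$.*

**Proof:** Let $y=A^nx-\Delta v_{c'}$, so that $x'=y+w$. Since $\Delta'\ge L$, we have $|w|\le\frac12\sigma^\xi\Delta'$. Hence, for an integer $i\ge0$, the bound $|y|\le\frac12\sigma^i\Delta'$ implies $j'\le i+\xi$. Using (2), $|x|\le\sigma^j\Delta$ and $\Delta'\ge\theta\Delta$, we obtain in the three cases

$$\begin{aligned}
\text{(i)}\quad&|y|\le\tfrac12\theta\Delta\le\tfrac12\Delta',\\
\text{(ii)}\quad&|y|\le\rho\sigma^j\Delta=\tfrac12\sigma^{j-1}\Delta',\\
\text{(iii)}\quad&|y|\le2\rho\sigma^j\Delta\le\tfrac12\sigma^{j+r}\Delta'.\qquad∎
\end{aligned}$$

For a weight $\gamma\ge\beta$, define the Lyapunov function and the target set by

$$V(x,\Delta)=\gamma^{\,j}\Delta,\qquad S=\{(x,\Delta):\ |x|\le\Delta,\ L\le\Delta\le L/\theta\}.$$

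Since $\gamma\ge\sigma>1$, we have $V\ge\max(|x|,\Delta)\ge L$.

**Lemma V.2.** *Suppose that for some $p>0$*

$$\Lambda:=\max\Big\{\theta^p+P_{\mathcal Z|g}\,\beta^p+P_{g|g}\,(\theta\gamma^r)^p,\ \ (\beta/\gamma)^p+P_{g|\mathcal Z}\,\gamma^{rp}\Big\}<1. \tag{8}$$

*Then, for all large $L$, the function $U=(V/L)^p$ and the set $S$ satisfy the hypotheses of Theorem VII.1.*

**Proof:** *Drift.* Let $z=(x,\Delta)\notin S$, and write $V'=V(x',\Delta')$. If $c$ is granular, then $j=0$ and $\Delta>L/\theta$, so a zoom-in gives $\Delta'=\theta\Delta$. If $c=\mathcal Z$, then $j\ge1$, and a zoom-in gives $\Delta'\le\Delta$. Lemma V.1 now gives the following bounds.

$$\begin{array}{llccc}
\text{sent}&\text{decoded}&\text{probability at most}&V'/(\gamma^{\xi}V)\text{ at most}&\text{by}\\ \hline
\text{granular}&\text{the same symbol}&1&\theta&\text{(i)}\\
\text{granular}&\mathcal Z&P_{\mathcal Z|g}&\beta&\text{(ii)}\\
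\text{granular}&\text{another granular symbol}&P_{g|g}&\theta\gamma^r&\text{(iii)}\\
\mathcal Z&\mathcal Z&1&\beta/\gamma&\text{(ii)}\\
\mathcal Z&\text{granular}&P_{g|\mathcal Z}&\gamma^r&\text{(iii)}
\end{array}$$

Since $\xi$ is independent of $c'$, taking $p$-th powers and expectations yields

$$\mathsf PU(z)\le\Lambda\,E[\gamma^{p\xi}]\,U(z),\qquad z\notin S. \tag{9}$$

By the definition of $J$,

$$\gamma^{J(s)}\le\max(1,\sigma s)^{\log\gamma/\log\sigma}. \tag{10}$$

The vector $w$ has moments of all orders, and $\xi$ decreases to $0$ as $L\to\infty$. Dominated convergence therefore gives $E[\gamma^{p\xi}]\to1$. As $\Lambda$ does not depend on $L$, the factor in (9) is less than 1 for large $L$.

For $z\in S$, Lemma V.1 gives $V'\le(\beta L/\theta)\gamma^{r+\xi}$. So $\mathsf PU$ is bounded on $S$.

*Minorization.* Let $z\in S$. By (8), $P_{\mathcal Z|g}<1$. With probability at least $1-P_{\mathcal Z|g}$ the decoded symbol is granular, and in that case $\Delta'=L$ and $|y|\le2\rho L/\theta$. Let $m_0>0$ be the minimum of the density of $w$ on the ball of radius $L+2\rho L/\theta$. For every Borel set $D\subset\{|x|\le L\}$,

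$$\mathsf P(z,D\times\{L\})\ge(1-P_{\mathcal Z|g})\,m_0\,\mathrm{Leb}(D).$$

So we may take $\nu$ uniform on $\{|x|\le L\}\times\{L\}$, which is a subset of $S$. ∎

**Remark V.1.** Suppose that a channel satisfying (a) does not restart, but that the error bounds in (8) hold conditionally on the past. Then (9) also holds conditionally on the past, with a factor $\lambda<1$. Given the history up to $z_k$, the probability that $z_k,\dots,z_{k+l}$ all avoid $S$ is at most $\lambda^lU(z_k)$. The compact set $S$ is therefore still visited infinitely often almost surely.

### C. From the Sampled Chain to the Process

This step is standard.

**Lemma V.3.** *If $\mathsf P$ satisfies the hypotheses of Theorem VII.1, then properties 1–3 of Theorem II.2 hold.*

**Proof:** Let $P_\mu$ be the law of the path $\{x_t,\Delta_t\}$ when $z_0\sim\mu$, and write $P_z$ when $z_0=z$. At time $kn$ the closed loop starts afresh from $z_k$. So for every event $F$,

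$$P_\mu\big(\mathsf T^{-kn}F\mid (x_s,\Delta_s),\ s\le kn\big)=P_{z_k}(F). \tag{11}$$

Apply Theorem VII.1 to the function $z\mapsto P_z(F)$. By bounded convergence,

$$P_\mu(\mathsf T^{-kn}F)\to P_\pi(F)\qquad\text{for every }\mu, \tag{12}$$

with equality for all $k$ when $\mu=\pi$. Thus $P_\pi$ is $n$-stationary. Using (12) for $\mathsf T^{-i}F$, $0\le i<n$, shows that every $P_\mu$ is AMS, with stationary mean $\bar P=\frac1n\sum_{i<n}P_\pi\circ\mathsf T^{-i}$.

Now suppose $\mathsf T^{-n}F=F$. By (12), $P_\mu(F)=P_\pi(F)$ for every $\mu$, including point masses. The conditional probability in (11) is then the constant $P_\pi(F)$. By Lévy's zero–one law it converges to $1_F$ almost surely. Hence

$$P_\mu(F)=P_\pi(F)\in\{0,1\}\qquad\text{for every }\mu. \tag{13}$$

This completes property 2.

If $\pi(D)>0$, the event that $z_k\in D$ infinitely often is $\mathsf T^n$-invariant and has $P_\pi$-probability at least $\pi(D)$. By (13) it has probability one from every initial state. So the chain is positive Harris recurrent, and $D$ can be chosen compact. The minorization with $\nu(S)>0$ gives aperiodicity. This is property 1.

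For property 3 we may assume $f\ge0$. Birkhoff's theorem for $(P_\pi,\mathsf T^n)$, applied to $\sum_{i<n}f\circ\mathsf T^i$, gives the limit $P_\pi$-almost surely along multiples of $n$. Monotonicity of the partial sums gives it along all $t$. The event that this limit holds is $\mathsf T^n$-invariant, so (13) extends the conclusion to every $P_\mu$. ∎

### D. Proof of Theorems II.2 and IV.2

Theorem II.2 is the case $N=1$. It remains to choose parameters that satisfy (2) and (8). Fix $\epsilon>0$ with $H+2N\epsilon<C$, and put

$$\theta=2^{-\epsilon n},\qquad s_i=2^{\epsilon n}\max(1,|\lambda_i|)^n,\qquad\rho=\max_is_i.$$

In Jordan coordinates, the entries of row $i$ of $A^n$ are $O(n^N\max(1,|\lambda_i|)^n)$. So for large $n$, the matrix $A^n$ maps the unit cube into the box $\prod_i[-s_i,s_i]$. Cut side $i$ of this box into $\lceil2s_i/\theta\rceil$ equal parts, and let the $v_c$ be the centers of the resulting cells. Then (2) holds, and

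$$K\le3^N\,2^{n(H+2N\epsilon)}.$$

Since $H+2N\epsilon<C$, there are codes of length $n-N+1$ for the $K+1$ symbols with $\bar P_e\to0$.

Both $\log\rho$ and $\log(1/\theta)$ are positive multiples of $n$. We can therefore fix an integer $m$, independent of $n$, such that $\beta:=\theta^{-m}\ge8\rho^2/\theta$. Then $\sigma\ge4\rho/\theta$, so $r=1$ is allowed. Take $\gamma=\beta/\theta$ and $p=1/n$. This gives

$$\Lambda\le\theta^{1/n}+2\bar P_e\,\gamma^{1/n}=2^{-\epsilon}+2^{1+\epsilon(m+1)}\,\bar P_e,$$

which is less than 1 for large $n$. Fix such an $n$, and then a large $L$. Lemmas V.2 and V.3 complete the proof. ∎

### E. Proof of Theorem II.3

Take $\rho=|a|^n$, $\theta=2\alpha^n$, $\gamma=2\beta$ and $p=2$. Then $K\ge2\rho/\theta$. For large $n$ we have $\theta<1$, $\beta>2\rho$ and, by the assumption on $r$,

$$\sigma^r=2^{-r}(1+\delta/|a|)^{rn}\ge2(|a|/\alpha)^n=4\rho/\theta.$$

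By (4), the two entries in (8) tend to $0$ and $1/4$. So Lemmas V.2 and V.3 apply for large $n$ and $L$, with $U=(V/L)^2$.

Let $\psi(z)=E_z\sum_{i<n}(x_i^2+\Delta_i^2)$. No control affects $x_0,\dots,x_{n-1}$, and $V\ge\max(|x|,\Delta)\ge L$. Hence $\psi$ is at most a constant multiple of $U$, and Theorem VII.1 gives

$$\int(x_0^2+\Delta_0^2)\,d\bar P=\pi(\psi)/n<\infty.$$

Property 3 now gives the almost sure limit.

If the initial law $\mu$ has $\mu(U)<\infty$, Theorem VII.1 shows that the expected sum over block $k$, namely $\mu\mathsf P^k\psi$, tends to $\pi(\psi)$. The expected averages then converge to $\pi(\psi)/n$. The condition $\mu(U)<\infty$ holds for every point mass. By (10), it also holds when $\Delta_0=L$ and $x_0$ has moments of all orders. ∎

## VI. Concluding Remarks

Both stability results come from inequality (8). With $p=1/n$, the cost of an error stays bounded as the block length grows, so any sequence of reliable codes suffices and Shannon capacity is the threshold. With $p=2$, that cost is exponential in $n$, and conditions on error exponents appear. In both cases Theorem VII.1 also shows that the sampled chain converges to equilibrium at a geometric rate.

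The proof of Theorem IV.2 uses only two properties of the block disturbance $w$: a finite moment of order $p\log\gamma/\log\sigma$, and a density bounded away from zero on compact sets. As in [1], the boundary case $C=H$ is not decided, and no converse is claimed for the second-moment conditions.

## VII. Appendix: Stochastic Stability

### A. Stationarity and Ergodicity

Let $P$ be the law of a one-sided process, and let $\mathsf T$ be the left shift. The process is:

- *$n$-stationary* if $P(\mathsf T^{-n}F)=P(F)$ for every event $F$;
- *$n$-ergodic* if $\mathsf T^{-n}F=F$ implies $P(F)\in\{0,1\}$, in which case it is also ergodic;
- *AMS* if there is a probability measure $\bar P$, the *stationary mean*, such that $\frac1t\sum_{s<t}P(\mathsf T^{-s}F)\to\bar P(F)$ for every event $F$.

### B. The Drift Criterion for Markov Chains

A Markov chain is *positive Harris recurrent* if it has an invariant probability $\pi$ and, from every initial state, almost surely visits each set of positive $\pi$-measure infinitely often. We write $\mathsf Pf(z)=\int f(z')\,\mathsf P(z,dz')$ and $\pi(f)=\int f\,d\pi$.

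The following is the standard geometric ergodic theorem of Meyn and Tweedie [19, Chs. 15–16], in the form given by Baxendale [20, Thm. 1.1]. It has no separate irreducibility hypothesis.

**Theorem VII.1.** *Let $\mathsf P$ be a Markov kernel on a Borel subset of a Euclidean space. Suppose there are a measurable set $S$, a finite measurable function $U\ge1$, a probability measure $\nu$ with $\nu(S)>0$, and constants $\lambda<1$ and $\epsilon_0>0$ such that*

$$\mathsf PU\le\lambda U\ \text{ outside }S,\qquad \sup_S\mathsf PU<\infty,\qquad \mathsf P(z,\cdot)\ge\epsilon_0\,\nu(\cdot)\ \text{ for }z\in S.$$

*Then $\mathsf P$ has a unique invariant probability $\pi$, and $\pi(U)<\infty$. Moreover, there are $M<\infty$ and $\bar\lambda<1$ such that*

$$|\mathsf P^kf(z)-\pi(f)|\le M\,U(z)\,\bar\lambda^{\,k}$$

*for all $z$, all $k\ge0$ and all measurable $f$ with $|f|\le U$.*
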